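\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\dz}{{\mathbb Z}}
\newcommand{\dc}{{\mathbb C}}
\newcommand{\dr}{{\mathbb R}}
\newcommand{\fp}{{\mathbb F}_p}
\newcommand{\thom}{\text{\tt Hom}\,}
\newcommand{\aut}{\text{\rm Aut}\,}
\newcommand{\Map}{\text{\rm Map}}
\newcommand{\Ind}{\text{\rm Ind}\,}
\newcommand{\ra}{\rightarrow}
\newcommand{\nin}{\noindent}
\newcommand{\pr}{\noindent{\bf Proof. }}

\newtheorem{thm}{Theorem}[section]
\newtheorem{df}[thm]{Definition}
\newtheorem{crl}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{Which graphs obstruct colorings?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lov\'asz proposed to bound the chromatic number of a graph $G$ by the
connectivity of the complexes $\thom(T,G)$. We determine the connected
cores $T$ for which this is possible:
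\begin{quote}
{\it High connectivity of $\thom(T,G)$ forces a large $\chi(G)$ if and
only if some automorphism of $T$ of prime power order moves a vertex to
one of its neighbors.}
\end{quote}
The bound is then linear. Each prime gives obstructions that the other
primes miss. In particular, we construct a test graph whose bound exceeds
those coming from $K_2$, and from the reflections of odd cycles, by an
arbitrarily large amount.
\end{abstract}

\maketitle

\section{Introduction}

A proper coloring of a graph $G$ with $r$ colors is a homomorphism
$G\ra K_r$, and the {\bf chromatic number} $\chi(G)$ is the least $r$ for
which one exists. Lov\'asz' solution of the Kneser problem \cite{Lo} led
him to a general method for excluding such homomorphisms: fix a graph $T$,
and study the space of ways in which $T$ maps to $G$. Graphs in this paper
are finite and undirected, and have no loops unless we say otherwise.

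\begin{df}
$\thom(T,G)$ is the space of all families $x=(x_v)_{v\in V(T)}$ of
probability vectors on $V(G)$ such that, for each edge $vw$ of $T$, every
vertex in the support of $x_v$ is adjacent to every vertex in the support
of $x_w$.
\end{df}

This is a polyhedral complex, whose cells are indexed by the families of
supports. It is covariant in $G$ and contravariant in $T$. The group
$\aut T$ acts on it by $(\gamma x)_v=x_{\gamma^{-1}v}$. One calls $T$ a
{\bf test graph} if
\begin{equation}\label{eqtest}
\thom(T,G)\text{ is $k$-connected}\ \Longrightarrow\
\chi(G)\geq k+1+\chi(T)
\end{equation}
for all $G$ and all $k\geq-1$.

\begin{thm}
{\rm (Lov\'asz \cite{Lo}; Babson--Kozlov \cite{BK1,BK2,BK3}).}
Complete graphs on at least two vertices and odd cycles are test graphs.
\end{thm}

Lov\'asz conjectured that \eqref{eqtest} holds for every $T$, see
\cite{BK2}, and Hoory and Linial \cite{HL} disproved this. Further test
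graphs were found in \cite{DS,Ma,S2}. As far as we know, every test graph
found so far has an involution which flips an edge, or retracts onto a
graph that has one. Such an involution gives a $\dz_2$-map
$\thom(T,G)\ra\thom(K_2,G)$. The bound from $T$ can then exceed the bound
from the $\dz_2$-index of $\thom(K_2,G)$ by at most a constant. For odd
cycles there is no gain at all \cite{S1}. (The {\bf index} of a
$\dz_2$-space is the least $d$ for which it has a $\dz_2$-map to $S^d$.)

This leaves two basic questions. Which graphs $T$ give any obstruction to
colorings? Does any of them give an obstruction that $K_2$ cannot see? We
answer the first question for connected cores, and the second one
affirmatively.

A graph is a {\bf core} if all its endomorphisms are automorphisms; every
graph retracts onto a core. An automorphism $g$ of $T$ is a {\bf shift} if
$gv$ is adjacent to $v$ for some vertex $v$. For $k\geq0$ and a prime $p$,
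a space is {\bf $k$-acyclic mod $p$} if it is nonempty and its reduced
homology over $\fp$ vanishes in degrees at most $k$. We write $\Delta(T)$
for the maximal degree and $\varphi$ for Euler's function.

\begin{thm}\label{thmmain}
Let $T$ be a graph with at least one edge, and let $p$ be a prime.
\begin{enumerate}
\item[(a)] If $T$ has a shift of order $q=p^a$, and $\thom(T,G)$ is
$k$-acyclic mod $p$, then $\chi(G)\geq (k+1)/(a\varphi(q))$.
\end{enumerate}
Assume now that $T$ is a connected core, and put
$r=\Delta(T)+3|\aut T|^2+1$.
\begin{enumerate}
\item[(b)] If no shift of $T$ has order a power of $p$, then for every $k$
there is a graph $G$ with $\chi(G)\leq r$ such that $\thom(T,G)$ is
$k$-acyclic mod $p$.
\item[(c)] If no shift of $T$ has prime power order, then for every $k$
there is a graph $G$ with $\chi(G)\leq r$ such that $\thom(T,G)$ is
$k$-connected.
\end{enumerate}
\end{thm}

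Let $f_T(k)$ be the least chromatic number of a graph $G$ for which
$\thom(T,G)$ is $k$-connected. By a theorem of \v Cuki\'c and Kozlov
\cite{CK},
\begin{equation}\label{eqck}
\thom(T,K_r)\text{ is $(r-\Delta(T)-2)$-connected},
\end{equation}
so $f_T(k)\leq k+\Delta(T)+2$. We obtain a dichotomy.

\begin{crl}
Let $T$ be a connected core with at least one edge. If $T$ has a shift of
prime power order, then $f_T(k)=\Theta(k)$. Otherwise $f_T$ is bounded.
In both cases there are graphs $G$ of bounded chromatic number for which
the reduced rational homology of $\thom(T,G)$ vanishes in an arbitrarily
long initial range.
\end{crl}

The last statement is part (b) for a prime not dividing $|\aut T|$.

A shift of order $q$ gives an equivariant homomorphism from the cycle
$C_q$, with its rotation, to $T$; here $C_2=K_2$. So the obstructions in
Theorem~\ref{thmmain} all come from rotations of cycles of prime power
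length. The reflection of an odd cycle, used in \cite{BK1}, belongs to the
case $q=2$. The other cases are of a different nature.

\begin{thm}\label{thmnew}
There is a connected test graph $T$ with $\chi(T)=7$, and there are graphs
$G_0,G_1,\dots$, such that $\thom(T,G_k)$ is $k$-connected, while the
$\dz_2$-index of $\thom(K_2,G_k)$ is bounded independently of $k$.
\end{thm}

Thus \eqref{eqtest} proves $\chi(G_k)\geq k+8$, whereas the Lov\'asz bound,
and all the Stiefel--Whitney bounds of \cite{BK1}, stay bounded on the
graphs $G_k$. No prime can be dispensed with.

\begin{thm}\label{thmprimes}
For every prime $p$ there are a connected core $T_p$ with a shift of order
$p$, and graphs $G_0,G_1,\dots$, such that $\thom(T_p,G_k)$ is
$k$-connected and the following holds. If $\ell\neq p$ is a prime and $T'$
has a shift of order a power of $\ell$, then for some $N$ none of the
complexes $\thom(T',G_k)$ is $N$-acyclic mod $\ell$.
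\end{thm}

We do not classify the graphs that are not cores. Part (a) of
Theorem~\ref{thmmain} applies to them and to their retracts, but parts (b)
and (c) fail for them in general: connected bipartite graphs are test
graphs even when they have no symmetry \cite{Ma}. Nor do we determine the
best constant in (a), although Proposition~\ref{propheight} is nearly sharp
for the characteristic classes of prime cycles.

\vspace{5pt}

\nin{\bf Sources of the method.} The twisted products of Section~2 are due
to Dochtermann and Schultz \cite{DS}. Schultz \cite{S2} used them to turn
equivariant maps into counterexamples to \eqref{eqtest}. The $K$-theory
argument in Section~3 goes back to Vick \cite{Vi}; see also \cite{Ba}. Free
actions of other groups than $\dz_2$ were applied to colorings in
\cite{Da}, and $\dz_p$-indices of spaces of periodic sequences are studied
in \cite{TTY}. The degree zero map in Section~4 is that of Conner and Floyd
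\cite{CF}. The failure of Borsuk--Ulam theorems outside prime powers is
familiar from \"Ozaydin's work \cite{Oz}, and the recent preprint \cite{Ra}
on products of graphs appears to draw on the same circle of ideas.

\section{$\thom$ complexes of twisted products}

Let $T$ be a connected graph with at least one edge, and let
$\Gamma\leq\aut T$. Let $E$ be a finite simplicial complex on which
$\Gamma$ acts simplicially, and freely on the underlying space. Denote by
$R_j$ the $1$-skeleton of the $j$th barycentric subdivision of $E$, with a
loop added at every vertex. We shall use Dochtermann's universality theorem
\cite{Do}:
\begin{equation}\label{equniv}
\thom(T,R_j)\simeq E\quad\text{for all sufficiently large $j$.}
\end{equation}

In the product $T\times R_j$, two pairs are adjacent when both coordinates
are adjacent. The {\bf twisted product} is its quotient
$G=(T\times R_j)/\Gamma$ by the diagonal action. We write $[v,y]$ for the
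class of $(v,y)$.

\begin{prop}\label{proptwist}
Fix a connected graph $T'$ with at least one edge. For all sufficiently
large $j$ the graph $G$ has no loops, and the following hold.
\begin{enumerate}
\item[(1)] There is a $\Gamma$-map $\Phi:E\ra\thom(T,G)$, given in
barycentric coordinates by
$\Phi(\sum_y\lambda_yy)_v=\sum_y\lambda_y[v,y]$.
\item[(2)] If there is a $\Gamma$-map $E\ra\thom(T,K_r)$, then
$\chi(G)\leq r$.
\item[(3)] $\thom(T',G)=\thom(T',T\times R_j)/\Gamma$. In particular, there
is an $\aut T'$-map $\thom(T',G)\ra\thom(T',T)/\Gamma$.
\item[(4)] If $T$ is a core and $\Gamma=\aut T$, then
$\thom(T,G)\simeq E$.
\end{enumerate}
\end{prop}

\pr The action on $E$ is free, and the mesh of the subdivisions tends to
zero. So for large $j$ every $\gamma\neq1$ moves every vertex of $R_j$ by a
graph distance greater than $2\max(|V(T)|,|V(T')|)+1$. It follows that $G$
has no loops and that $T\times R_j\ra G$ is a covering of graphs.

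(1) The vertices of a simplex are pairwise adjacent in $R_j$, so $\Phi$ is
well defined. It is equivariant since $[v,\gamma y]=[\gamma^{-1}v,y]$.

(2) Let $F$ be the given map. Color $(v,y)$ by the least $i$ for which
$F(y)_v(i)$ is maximal; this value is at least $1/r$. The coloring is
$\Gamma$-invariant. For large $j$, the coordinates of $F(y)$ and $F(y')$
differ by less than $1/r$ whenever $y$ and $y'$ are adjacent. If adjacent
vertices $(v,y)$ and $(w,y')$ both had color $i$, then $F(y')_v(i)$ and
$F(y')_w(i)$ would both be positive, which is impossible.

(3) Consider a cell of $\thom(T',G)$ with supports $\eta(v)$. Form the
graph on the pairs $(v,u)$ with $u\in\eta(v)$, in which $(v,u)$ and
$(w,u')$ are adjacent when $v$ and $w$ are. It is connected, has diameter
at most $|V(T')|$, and maps to $G$. Lift this map along a breadth-first
spanning tree. Each remaining edge closes a walk of length at most
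$2|V(T')|+1$, and by the choice of $j$ such a walk lifts to a closed walk.
So the cell lifts, uniquely up to $\Gamma$. Also every cell of
$\thom(T',T\times R_j)$ projects isomorphically, because its supports have
diameter at most $2$. This proves the equality. The map is induced by the
projection to $T$.

(4) Two automorphisms cannot differ at exactly one vertex, so $\thom(T,T)$
is the discrete set $\Gamma$. Hence the cells of $\thom(T,T\times R_j)$ are
given by $v\mapsto\{\gamma v\}\times\eta(v)$, with $\gamma\in\Gamma$ and
$\eta$ a cell of $\thom(T,R_j)$. The group $\Gamma$ permutes these copies
of $\thom(T,R_j)$ freely and transitively. Now apply (3) with $T'=T$, and
\eqref{equniv}. \qed

\vspace{5pt}

The proposition can also be used for a finite free $\Gamma$-CW complex $E$:
replace $E/\Gamma$ by a homotopy equivalent simplicial complex and pull
back the covering. We let $E_k\Gamma$ denote a finite free $\Gamma$-complex
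which has dimension $k+1$ and is $k$-connected.

\section{Shifts and rotations of cycles}

\begin{prop}\label{propbu}
Let $q=p^a$, and let $\dz_q=\langle g\rangle$ act on a finite complex $X$
which is $k$-acyclic mod $p$. Suppose that $f:X\ra\dr^N$ is continuous and
that $f(gx)\neq f(x)$ for all $x$. Then $k+1\leq a\varphi(q)(N+1)$.
\end{prop}

\pr Put $s=\lceil N/2\rceil$, and view $f$ as a map to $\dc^s$. Let $L$ be
the standard complex line representation of $\dz_q$, and let $W$ be the sum
of $s$ copies of $L\oplus L^2\oplus\dots\oplus L^{q-1}$. Subtracting from
the tuple $(f(g^{-i}x))_{i\in\dz_q}$ its mean, and normalizing, we get an
equivariant map from $X$ to the unit sphere $S(W)$. Hence the join
$X'=X*S(L)$ maps equivariantly to $S(W\oplus L)$.

The complex $X'$ is simply connected and $(k+2)$-acyclic mod $p$. By
Serre's form of the Hurewicz theorem \cite{Se}, the groups $\pi_i(X')$ are
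finite of order prime to $p$ for $i\leq k+2$. The obstruction groups
$H^{i+1}(\dz_q;\pi_i(X'))$ therefore vanish in this range, and the
$(k+3)$-skeleton of $S^\infty$, with its standard free action, maps
equivariantly to $X'$. With $n=\lfloor k/2\rfloor+2$ we obtain an
equivariant map $S(nL)\ra S(W\oplus L)$.

The $K$-theoretic Euler class of $W\oplus L$ must then vanish in
\[
K_{\dz_q}(S(nL))=\dz[L]/\bigl(L^q-1,\,(1-L)^n\bigr);
\]
for this computation see \cite[\S2.7]{At}. Substitute a primitive $q$th
root of unity $\zeta$ for $L$. We find that $(1-\zeta)^n$ divides
\[
(1-\zeta)\prod_{i=1}^{q-1}(1-\zeta^i)^s=(1-\zeta)\,q^s
\]
in $\dz[\zeta]$. Since $q$ is a unit multiple of
$(1-\zeta)^{a\varphi(q)}$, this gives $n-1\leq a\varphi(q)s$. Finally,
$2(n-1)\geq k+1$ and $2s\leq N+1$. \qed

\vspace{5pt}

For prime cycles the $\thom_+$ construction of \cite{BK1} gives a more
precise result, an analogue of the bounds by Stiefel--Whitney classes. For
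a free $\dz_p$-complex $X$, let $h_p(X)$ be the largest $N$ for which
$H^N(B\dz_p;\fp)\ra H^N(X/\dz_p;\fp)$ is nonzero.

\begin{prop}\label{propheight}
Let $p$ be an odd prime, let $m=\lfloor(p+1)/3\rfloor$, and let $\dz_p$
rotate $C_p$. If $h_p(\thom(C_p,G))\geq N$, then $\chi(G)\geq(N+1)/m$. On
the other hand, $h_p(\thom(C_p,K_r))\geq mr-p$ whenever $mr\geq p$.
\end{prop}

\pr The independence complex $\Ind(C_p)$ is homotopy equivalent to
$S^{m-1}$ for $p\geq5$, and consists of three points for $p=3$, see
\cite{Ko}. So its $r$-fold join $J$ is $(mr-2)$-connected and has no
homology above degree $mr-1$. The action on $J$ is free. By Smith theory
\cite[Ch.~III]{Br}, $J/\dz_p$ has no cohomology over $\fp$ above degree
$mr-1$ either. Thus $h_p(J)=mr-1$.

Recording the total weight of each vertex of $C_p$ gives an equivariant map
from $J$ to a $(p-1)$-simplex. The preimage of the barycenter is
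$\thom(C_p,K_r)$, and the first statement follows by functoriality. The
complement of this preimage maps equivariantly to $S^{p-2}$, so a generator
$e$ of $H^{p-1}(B\dz_p;\fp)$ vanishes on its quotient. If a class $u\neq0$
vanishes on $\thom(C_p,K_r)/\dz_p$, then the nonzero class $ue$ vanishes on
$J/\dz_p$. Hence $\deg u+p-1\geq mr$. \qed

\section{Spheres without fixed points and the proof of the classification}

We first treat one cyclic group at a time.

\begin{prop}\label{propcf}
Let $C$ be a finite cyclic group whose order has two distinct prime
divisors. Then $C$ acts linearly on $S^3$, with no point fixed by all of
$C$, in such a way that every finite free $C$-complex maps equivariantly to
$S^3$.
\end{prop}

\pr Let $\ell,\ell'$ be the two primes. Let a generator act on
$S^3\subset\dc^2$ by
$(z,w)\mapsto(e^{2\pi i/\ell}z,e^{2\pi i/\ell'}w)$. Choose positive
integers $b,c$ with $b\equiv1$, $c\equiv0$ modulo $\ell$, and $b\equiv0$,
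$c\equiv1$ modulo $\ell'$. The normalization of $(z,w)\mapsto(z^b,w^c)$ is
equivariant, and its degree $bc$ is divisible by $\ell\ell'$. By modifying
it in small balls around an orbit of size $\ell\ell'$, we can change the
degree by any multiple of $\ell\ell'$. So there is an equivariant map
$\psi:S^3\ra S^3$ of degree zero, and $\psi$ is null-homotopic.

If $f$ is an equivariant map from a skeleton of a free $C$-complex to
$S^3$, then $\psi\circ f$ is null-homotopic on all attaching spheres. It
therefore extends equivariantly to the next skeleton. The claim follows by
induction. \qed

\begin{prop}\label{propswindle}
For every prime $\ell$ there is a free, simply connected, $3$-dimensional
$\dz_\ell$-complex all of whose homotopy groups are $\ell$-power torsion
groups.
\end{prop}

\pr Put $\Lambda=\dz[1/\ell][\dz_\ell]$, and start with a free, simply
connected $2$-complex. With coefficients in $\dz[1/\ell]$ we have an exact
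sequence
\[
0\ra H_2\ra C_2\ra C_1\ra C_0\ra\dz[1/\ell]\ra0 .
\]
The trivial module is projective over $\Lambda$, hence so is $H_2$. Wedge
on countably many free orbits of $2$-spheres. This replaces $H_2$ by
$H_2\oplus\Lambda^\infty$, which is free by the Eilenberg swindle. After
multiplication by powers of $\ell$, the elements of a basis are represented
by maps from $S^2$. Attach free orbits of $3$-cells along these maps. The
result is simply connected and acyclic over $\dz[1/\ell]$, and the claim
follows from \cite{Se}. \qed

\vspace{5pt}

Let $C\leq\Gamma$, and let $S$ be a $C$-space. Write $\Map_C(\Gamma,S)$ for
the space of maps $f:\Gamma\ra S$ with $f(c\gamma)=cf(\gamma)$, on which
$\Gamma$ acts by right translation. As a space it is $S^{[\Gamma:C]}$. A
$C$-map $E\ra S$ from a $\Gamma$-space induces a $\Gamma$-map
$E\ra\Map_C(\Gamma,S)$. Evaluation at $1$ is a $C$-map
$\Map_C(\Gamma,S)\ra S$.

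\begin{prop}\label{propZ}
Let $\Gamma\leq\aut T$. For each cyclic subgroup $C\leq\Gamma$ generated by
a shift, let $S_C$ be $S^3$ with a linear action of $C$ that has no fixed
point. Then
\[
Z=\prod_C\Map_C(\Gamma,S_C)
\]
has a $\Gamma$-map to $\thom(T,K_r)$, where $r=\Delta(T)+3|\Gamma|^2+1$.
\end{prop}

\pr The space $Z$ is a compact smooth $\Gamma$-manifold of dimension at
most $3|\Gamma|^2$; it is a point if $\Gamma$ contains no shift. By
\cite{Il} it is a finite $\Gamma$-CW complex. The evaluation maps show that
no shift fixes a point of $Z$. So if $H$ is a stabilizer, the orbits of $H$
on $V(T)$ are independent sets. The quotient graph $T/H$ then has no loops,
and $\Delta(T/H)\leq\Delta(T)$. The set of $H$-fixed points of
$\thom(T,K_r)$ is $\thom(T/H,K_r)$, which is $(3|\Gamma|^2-1)$-connected by
\eqref{eqck}. The map can therefore be constructed one orbit of cells at a
time. \qed

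\vspace{7pt}

\nin{\bf Proof of Theorem \ref{thmmain}.}

\vspace{5pt}

\nin(a) Let $g$ be a shift of order $q$, with $gv$ adjacent to $v$, and put
$n=\chi(G)$. Consider the composition
\[
f:\thom(T,G)\ra\thom(T,K_n)\ra\dr^{n-1},
\]
where the second map sends $x$ to $x_v$, a point of an $(n-1)$-simplex. The
vectors $x_v$ and $x_{gv}$ have disjoint supports, so $f(g^{-1}x)\neq f(x)$
on $\thom(T,G)$. Apply Proposition~\ref{propbu}.

\vspace{5pt}

For (b) and (c), put $\Gamma=\aut T$. It is enough to find a space $Z$ as
in Proposition~\ref{propZ} and, for every $k$, a finite free
$\Gamma$-complex $E$ which maps equivariantly to $Z$ and is $k$-acyclic mod
$p$, respectively $k$-connected. Indeed, by Propositions~\ref{propZ} and
\ref{proptwist}(2),(4), the twisted product $G$ then satisfies
$\chi(G)\leq r$ and $\thom(T,G)\simeq E$.

\vspace{5pt}

\nin(c) Take $E=E_k\Gamma$. Each $C$ has order divisible by two distinct
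primes, and we choose $S_C$ by Proposition~\ref{propcf}. The $C$-maps
$E\ra S_C$ induce a $\Gamma$-map $E\ra Z$.

\vspace{5pt}

\nin(b) Each $C$ has a quotient $\dz_\ell$ with $\ell\neq p$ prime. Let $C$
act through this quotient on the complex $Y_C$ of
Proposition~\ref{propswindle}, and on $S_C=S^3$ by scalar multiplication.
Since $Y_C$ is a free $3$-dimensional $\dz_\ell$-complex, there is a
$C$-map $Y_C\ra S_C$. Hence $Y=\prod_C\Map_C(\Gamma,Y_C)$ has a
$\Gamma$-map to $Z$. The space $Y$ is simply connected, and every element
of its homotopy groups has finite order prime to $p$.

For $j\geq2$ we construct finite, free, simply connected $\Gamma$-complexes
$E^j$, with $\Gamma$-maps to $Y$, such that
$\widetilde H_i(E^j;\dz_{(p)})=0$ for $i<j$. Take $E^2=E_1\Gamma$. Given
$E^j$, the Hurewicz map $\pi_j(E^j)\ra H_j(E^j)$ becomes an isomorphism
after localization at $p$, by \cite{Se}. Choose finitely many elements of
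$\pi_j(E^j)$ whose images generate $H_j(E^j;\dz_{(p)})$. After multiplying
them by integers prime to $p$, we may assume that they vanish in
$\pi_j(Y)$. Attach a free orbit of $(j+1)$-cells along each of them. The
map to $Y$ extends over these cells, and we obtain $E^{j+1}$. Now take
$E=E^{k+2}$. \qed

\begin{rem}
{\rm Only Proposition~\ref{proptwist}(4) used that $T$ is a core. So for an
arbitrary connected graph $T$ with an edge, and any $\Gamma\leq\aut T$, the
existence of $\Gamma$-maps $E_k\Gamma\ra\thom(T,G)$ with $k$ large forces
$\chi(G)$ to be large exactly when $\Gamma$ contains a shift of prime power
order. For example, the rotation of $C_9$ gives obstructions to colorings
in this sense, and the rotation of $C_{15}$ does not.}
\end{rem}

\section{A test graph without involutions}

To pass from a graph with a symmetry to a core, we use a version of the
standard arrow construction \cite{HN}.

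\begin{prop}\label{proprigid}
Let $T_0$ be a connected graph which contains no $K_4$ and has
$\chi(T_0)\leq7$. Let $g$ be an automorphism of $T_0$ of odd order $n$.
Then $T_0$ is a subgraph of a connected core $T$ such that $\chi(T)=7$, the
order of $\aut T$ is odd, and $g$ extends to an automorphism of $T$ of
order $n$. If $T_0=C_n$ and $g$ is the rotation, then $\aut T=\dz_n$.
\end{prop}

\pr Let $H$ be the cycle on $\dz_{13}$ with the two chords $\{0,3\}$ and
$\{5,10\}$ added, and let $A$ be the complement of $H$. We need three
properties of $A$.

(i) {\it The only endomorphism of $A$ is the identity.} The graph $H$ has
no triangles, and deleting any vertex leaves a graph with a perfect
matching. So $\chi(A)=7$, and deleting any vertex lowers the chromatic
number. Thus $A$ is a core. The chords are the only edges of $H$ joining
two vertices of degree $3$, so an automorphism preserves the cycle and the
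set $\{0,3,5,10\}$. The gaps in this set are $3,2,5,3$, so the automorphism
is trivial.

(ii) {\it The sets $\{i,i+2,i+4,i+6\}$ are cliques of $A$.} Indeed, the
edges of $H$ have differences $\pm1,\pm3,\pm5$. Taken in the order
$i=0,2,4,\dots$, these cliques cover $A$, and consecutive ones share three
vertices.

(iii) {\it The vertices $0$ and $1$ are not adjacent in $A$, and any choice
of colors for them extends to a $7$-coloring of $A$.} Use as color classes
a maximum matching of the cycle which contains $\{0,1\}$, or one which
misses $0$, together with the remaining vertex.

For the orbits $O$ of $g$ on $V(T_0)$, choose distinct primes
$\ell_O>\max(n,3)$. For each $O$ take a directed cycle of length $n\ell_O$.
Identify $|O|$ equally spaced vertices of it with the elements
$v,gv,g^2v,\dots$ of $O$, in this order. Replace each arc by a copy of $A$,
with $0$ at its tail and $1$ at its head. Let $T$ be the union of $T_0$ and
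all these copies. Rotating the cycles extends $g$ to $T$. By (i) and (iii),
$\chi(T)=7$.

Each copy of $A$ is an induced subgraph of $T$, two copies share at most
one vertex, and every $K_4$ of $T$ lies in a copy. By (ii), an endomorphism
of $T$ sends each copy into a copy, and by (i) it does so identically. It
therefore maps each directed cycle onto a directed cycle whose length
divides its own. By the choice of lengths, it rotates each cycle. So $T$ is
a core, and $\aut T$ embeds in $\prod_O\dz_{n\ell_O}$, which has odd order.
If $T_0=C_n$ and $g$ is the rotation, there is a single cycle. The edges of
$T_0$ are the only edges between its vertices, so only rotations by
multiples of $\ell_O$ are automorphisms. \qed

\vspace{5pt}

For $T_0=C_{15}$ we get a core which has shifts, all of order $15$, and to
which Theorem~\ref{thmmain}(c) applies.

\vspace{7pt}

\nin{\bf Proof of Theorem \ref{thmprimes}.}

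\vspace{5pt}

\nin Let $T_2=K_2$. For odd $p$, let $T_p$ be obtained from the rotation of
$C_p$ by Proposition~\ref{proprigid}. In both cases $\aut T_p=\dz_p$, and a
generator is a shift. Let $G_k$ be a twisted product of $T_p$ with
$E_k\dz_p$. We subdivide so finely that Proposition~\ref{proptwist} applies
with each of the test objects $C_q$, $2\leq q\leq k+2$, in the role of
$T'$. Then $\thom(T_p,G_k)$ is $k$-connected.

Suppose that $T'$ has a shift of order $q=\ell^a$, with $\ell\neq p$. For
$k\geq q$ we have $\dz_q$-maps
\[
\thom(T',G_k)\ra\thom(C_q,G_k)\ra Q=\thom(C_q,T_p)/\dz_p .
\]
A generator $\rho$ of $\dz_q$ has no fixed point on $Q$. For if
$\rho x=\gamma x$ with $\gamma\in\dz_p$, then $\rho^px=x$, because the two
actions commute. Hence $\rho x=x$, which would give two adjacent vertices
of $C_q$ the same probability vector. Embed the compact polyhedron $Q$ in a
Euclidean space. Proposition~\ref{propbu} now bounds the acyclicity mod
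$\ell$ of $\thom(T',G_k)$ independently of $k\geq q$. The finitely many
remaining values of $k$ are covered by Theorem~\ref{thmmain}(a). \qed

\vspace{7pt}

\nin{\bf Proof of Theorem \ref{thmnew}.}

\vspace{5pt}

\nin{\it The graph $T$.} Let $D$ be the unit ball in $\dc^2$, and let
$\omega=e^{2\pi i/3}$. Write the join $B=\dz_3*S^3$ as the quotient of
$\dz_3\times D$ in which $(a,z)$ and $(a',z)$ are identified when $|z|=1$.
It has two commuting symmetries of order $3$,
\[
\rho(a,z)=(a+1,\omega z),\qquad g(a,z)=(a+1,z).
\]
Both are simplicial if $S^3$ is triangulated as the join of two triangle
boundaries, and $\rho$ acts freely. Let $\rho$ act on $K_3$ by rotation,
and let $T_0=(K_3\times R_j)/\langle\rho\rangle$ be the twisted product of
$K_3$ with $B$, for large $j$. This graph is connected. The symmetry $g$
acts on it by $g[v,y]=[v,gy]$.

The complex $B$ has dimension $4$, and $\thom(K_3,K_7)$ is $3$-connected by
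\eqref{eqck}. So $\chi(T_0)\leq7$ by Proposition~\ref{proptwist}(2). By
Proposition~\ref{proptwist}(3), $T_0$ contains no $K_4$. Let $T$ be the
core given by Proposition~\ref{proprigid}.

\vspace{5pt}

\nin{\it $T$ is a test graph.} Suppose that $\thom(T,G)$ is $k$-connected,
and put $r=\chi(G)$. We must show that $r\geq k+8$. This is clear for
$k=-1$, so let $k\geq0$. Let $\langle g\rangle=\dz_3$ act on $E=E_k\dz_3$.
There is an equivariant map
\[
F:E\ra\thom(T,G)\ra\thom(T_0,K_r).
\]
Compose it with the map $\Phi:B\ra\thom(K_3,T_0)$ of
Proposition~\ref{proptwist}(1) by setting
\[
\Psi(e,b)_v=\sum_{u\in V(T_0)}\Phi(b)_v(u)\,F(e)_u .
\]
Then $\Psi$ maps $E\times B$ to $\thom(K_3,K_r)$, and it satisfies
$\Psi(ge,gb)=\Psi(e,b)$ and $\Psi(e,\rho b)=\rho\Psi(e,b)$. Thus
$X=(E\times B)/\langle g\rangle$ maps $\rho$-equivariantly to
$\thom(K_3,K_r)$, which is a free $\dz_3$-complex of dimension $r-3$. It
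suffices to show that $h_3(X)\geq k+5$. All cohomology below has
coefficients in ${\mathbb F}_3$.

Choosing representatives with $a=0$, we identify $X$ with the quotient of
$E\times D$ by the relation $(e,z)\sim(ge,z)$ for $|z|=1$. In these
coordinates $\rho(e,z)=(g^{-1}e,\omega z)$. Put
$\bar X=X/\langle\rho\rangle$ and $\bar E=E/\dz_3$. The part of $\bar X$
where $|z|=1$ is $M=\bar E\times L$, with $L=S^3/\dz_3$ the lens space. The
pair $(\bar X,M)$ is relatively homeomorphic to $(N,\partial N)$, where
$N=(E\times D)/\langle\rho\rangle$ is an oriented $4$-disc bundle over
$\bar E$. Let $U\in H^4(\bar X,M)$ be the Thom class.

The coordinate $z$ is a section of the vector bundle
$(X\times\dc^2)/\langle\rho\rangle$ over $\bar X$. It does not vanish on
$M$, and on $N$ it is the tautological section. Hence the image of $U$ in
$H^4(\bar X)$ is the Euler class of this bundle, which is pulled back from
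$B\dz_3$.

Let $u\in H^{k+1}(\bar X)$ be the pullback of a generator of
$H^{k+1}(B\dz_3)$. Since $E$ is $k$-connected, $u$ is nonzero on the zero
section $\bar E$. By the Thom isomorphism, $uU\neq0$ in
$H^{k+5}(\bar X,M)$. It remains to check that the coboundary
\[
\delta:H^{k+4}(M)\ra H^{k+5}(\bar X,M)
\]
is zero. Since $\dim\bar E=k+1$, its source is spanned by the classes
$\alpha\times\beta$, where $\alpha\in H^{k+1}(\bar E)$ and $\beta$ is the
fundamental class of $L$. Computing on $(N,\partial N)$, we get
$\delta(\alpha\times\beta)=\pm\alpha\,\delta(1\times\beta)$. Moreover
$\delta(1\times\beta)=\pm3U=0$, because each fiber of $\partial N$ maps to
$L$ with degree $3$. So the image of $uU$ in $H^{k+5}(\bar X)$ is nonzero,
and it comes from $B\dz_3$. This proves \eqref{eqtest} for $T$.

\vspace{5pt}

\nin{\it The graphs $G_k$.} Put $\Gamma=\aut T$, and let $G_k$ be a
sufficiently fine twisted product of $T$ with $E_k\Gamma$. By
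Proposition~\ref{proptwist}, $\thom(T,G_k)$ is $k$-connected, and there is
a $\dz_2$-map
\[
\thom(K_2,G_k)\ra\thom(K_2,T)/\Gamma .
\]
The involution $\sigma$ acts freely on the target. Indeed, if
$\sigma x=\gamma x$ with $\gamma\in\Gamma$, then $\gamma^2x=x$. As $\gamma$
has odd order, this gives $\sigma x=\gamma x=x$, which is impossible. The
target has dimension at most $|V(T)|-2$, so the index of $\thom(K_2,G_k)$
is at most $|V(T)|-2$ for every $k$. \qed

\begin{thebibliography}{00}

\bibitem{At} M.F.~Atiyah, {\it $K$-theory}, Benjamin, New York, 1967.

\bibitem{BK1} E.~Babson, D.N.~Kozlov, {\it Topological obstructions to
graph colorings}, Electron.\ Res.\ Announc.\ Amer.\ Math.\ Soc.\ {\bf 9}
(2003), 61--68.

\bibitem{BK2} E.~Babson, D.N.~Kozlov, {\it Complexes of graph
homomorphisms}, Israel J.\ Math.\ {\bf 152} (2006), 285--312.

\bibitem{BK3} E.~Babson, D.N.~Kozlov, {\it Proof of the Lov\'asz
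conjecture}, Ann.\ of Math.\ {\bf 165} (2007), 965--1007.

\bibitem{Ba} T.~Bartsch, {\it On the genus of representation spheres},
Comment.\ Math.\ Helv.\ {\bf 65} (1990), 85--95.

\bibitem{Br} G.E.~Bredon, {\it Introduction to compact transformation
groups}, Academic Press, 1972.

\bibitem{CF} P.E.~Conner, E.E.~Floyd, {\it On the construction of periodic
maps without fixed points}, Proc.\ Amer.\ Math.\ Soc.\ {\bf 10} (1959),
354--360.

\bibitem{CK} S.Lj.~\v Cuki\'c, D.N.~Kozlov, {\it Higher connectivity of
graph coloring complexes}, Int.\ Math.\ Res.\ Not.\ (2005), no.~25,
1543--1562.

\bibitem{Da} H.R.~Daneshpajouh, {\it A topological lower bound for the
chromatic number of a special family of graphs}, arXiv:1611.06974.

\bibitem{Do} A.~Dochtermann, {\it The universality of Hom complexes of
graphs}, Combinatorica {\bf 29} (2009), 433--448.

\bibitem{DS} A.~Dochtermann, C.~Schultz, {\it Topology of Hom complexes and
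test graphs for bounding chromatic number}, Israel J.\ Math.\ {\bf 187}
(2012), 371--417.

\bibitem{HN} P.~Hell, J.~Ne\v set\v ril, {\it Graphs and homomorphisms},
Oxford University Press, 2004.

\bibitem{HL} S.~Hoory, N.~Linial, {\it A counterexample to a conjecture of
Bj\"orner and Lov\'asz on the $\chi$-coloring complex}, J.\ Combin.\ Theory
Ser.~B {\bf 95} (2005), 346--349.

\bibitem{Il} S.~Illman, {\it Smooth equivariant triangulations of
$G$-manifolds for $G$ a finite group}, Math.\ Ann.\ {\bf 233} (1978),
199--220.

\bibitem{Ko} D.N.~Kozlov, {\it Complexes of directed trees}, J.\ Combin.\
Theory Ser.~A {\bf 88} (1999), 112--122.

\bibitem{Lo} L.~Lov\'asz, {\it Kneser's conjecture, chromatic number, and
homotopy}, J.\ Combin.\ Theory Ser.~A {\bf 25} (1978), 319--324.

\bibitem{Ma} T.~Matsushita, {\it Answers to some problems about graph
coloring test graphs}, arXiv:1303.1277.

\bibitem{Oz} M.~\"Ozaydin, {\it Equivariant maps for the symmetric group},
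preprint, University of Wisconsin--Madison, 1987.

\bibitem{Ra} S.~Raanes, {\it Counterexamples to the weak Hedetniemi
conjecture}, arXiv:2608.07818.

\bibitem{S1} C.~Schultz, {\it Graph colorings, spaces of edges and spaces
of circuits}, Adv.\ Math.\ {\bf 221} (2009), 1733--1756.

\bibitem{S2} C.~Schultz, {\it The equivariant topology of stable Kneser
graphs}, J.\ Combin.\ Theory Ser.~A {\bf 118} (2011), 2291--2318.

\bibitem{Se} J.-P.~Serre, {\it Groupes d'homotopie et classes de groupes
ab\'eliens}, Ann.\ of Math.\ {\bf 58} (1953), 258--294.

\bibitem{TTY} M.~Tsukamoto, M.~Tsutaya, M.~Yoshinaga, {\it $G$-index,
topological dynamics and the marker property}, Israel J.\ Math.\ {\bf 251}
(2022), 737--764.

\bibitem{Vi} J.W.~Vick, {\it An application of $K$-theory to equivariant
maps}, Bull.\ Amer.\ Math.\ Soc.\ {\bf 75} (1969), 1017--1019.

\end{thebibliography}
\end{document}
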